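\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb,booktabs}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Assumption}[thm]{Assumption}
\newtheorem*{lem*}{Lemma}

\begin{document}

\title[Finite VDM by squared lengths]{A Short Proof that Finitely Many Eigenvector Fields of the Connection Laplacian Embed a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vector diffusion map represents a Riemannian manifold by the pointwise inner products of the eigenvector fields of its connection Laplacian. Lin and Wu showed that finitely many eigenvector fields already give an embedding, by means of local charts of low distortion and heat kernel estimates. We prove their theorem in less than a page, using neither. The point is that the squared length of a finite combination of eigenvector fields is a linear function of the truncated map, and that such combinations are $C^1$ dense. A quantitative form of the argument covers $C^{2,\alpha}$ metrics. It also bounds the number of eigenvector fields in terms of the dimension, the Ricci curvature, the injectivity radius and the volume.
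\end{abstract}

\maketitle

\section{Introduction}

In manifold learning, a high dimensional dataset is modeled as a sample from a manifold of low dimension, and one looks for coordinates on that manifold which can be computed from the data. The embeddings of Whitney \cite{Whitney} and Nash \cite{Nash} involve many choices and do not lend themselves to this task. B\'erard, Besson and Gallot \cite{BBG} used the eigenfunctions of the Laplace--Beltrami operator as coordinates, and their construction is the continuous model for eigenmaps \cite{BN} and diffusion maps \cite{CL}.

An algorithm returns only finitely many eigenfunctions, so it matters whether finitely many suffice. For a single manifold they do; see Abdallah \cite{Abdallah} and the account in \cite{Bates}, where this fact is traced to B\'erard \cite{Berard}. Bates \cite{Bates}, relying on the local charts of Jones, Maggioni and Schul \cite{JMS}, and Portegies \cite{Portegies} bounded the required number by geometric quantities.

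The vector diffusion map (VDM) of Singer and Wu \cite{SW} works with vector fields in place of functions. Let $X_1,X_2,\ldots$ be an orthonormal basis of eigenvector fields of the connection Laplacian of a closed manifold $(M,g)$, with eigenvalues $-\lambda_1\geq-\lambda_2\geq\cdots$. Keeping the first $N$ of them gives the \emph{truncated VDM} (tVDM)
\begin{align}
V_t^{N^2}:M&\to\RR^{N^2}\\
x&\mapsto\Big(e^{-(\lambda_i+\lambda_j)t/2}\langle X_i,X_j\rangle(x)\Big)_{i,j=1}^N,\nonumber
\end{align}
where $t>0$ is the diffusion time.

\subsection{Our contribution}
Our main purpose is to give a short proof of the embedding theorem of Lin and Wu \cite{LW}. All references to that paper are to its arXiv version.

\begin{thm}[Lin--Wu]\label{thm:emb}
Let $(M,g)$ be a smooth closed Riemannian manifold. There is an integer $N_0$ such that $V_t^{N^2}$ is a smooth embedding for every $N\geq N_0$, every $t>0$ and every choice of the eigenbasis.
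\end{thm}

The proof in \cite{LW} develops the theory of \cite{JMS} for vector fields. It passes through estimates for Green's matrices, local bounds for eigenvector fields, short time asymptotics and truncations of the heat kernel, and a Weyl bound. The other proof known to us is contained in the work of Lin \cite{Lin}, whose truncated heat kernel embeddings are linear functions of the tVDM. It rests on a parametrix in harmonic coordinates, Gaussian bounds and parabolic Schauder estimates. The only analytic input to our proof is that the eigenvector expansion of a smooth vector field converges in $C^1$.

Lin and Wu also treat metrics in the little H\"older space $c^{2,\alpha}$, by a perturbation theory for eigenvector fields. They conjecture that $N_0$ can be chosen uniformly on the class of smooth closed manifolds
\[
\mathcal M_{n,\kappa,i_0,V}=\{(M^n,g):\ |\Ric|\leq\kappa,\ \inj(M)\geq i_0,\ \Vol(M)\leq V\}.
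\]
One quantitative version of our argument gives both statements.

\begin{thm}[Rough metrics]\label{thm:rough}
Let $M$ be a smooth closed manifold with a metric $g\in C^{2,\alpha}$, $0<\alpha\leq1$; this includes $g\in c^{2,\alpha}$. There is an integer $N_0$ such that $V_t^{N^2}$ is a $C^2$ embedding for every $N\geq N_0$, every $t>0$ and every eigenbasis.
\end{thm}

\begin{thm}[Universal bound]\label{thm:unif}
There is a constant $C_n$, depending only on $n$, with the following property. Let $(M,g)\in\mathcal M_{n,\kappa,i_0,V}$ and $r=\min\{i_0,\kappa^{-1/2}\}$. If
\[
\lambda_{N+1}>C_n\,r^{-2}\qquad\text{or}\qquad N\geq C_n\,V r^{-n},
\]
then $V_t^{N^2}$ is a smooth embedding for every $t>0$ and every eigenbasis.
\end{thm}

A uniform $N_0$ follows from \cite{Lin} under an additional bound on $|\nabla\Ric|$. The longer arguments of \cite{LW,Lin} also yield charts of low distortion and almost isometric maps. These are not needed here, and we do not reprove them.

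The closest precedents for our proof are two pointwise statements about the infinite family $\{\langle X_i,X_j\rangle\}$, both based on the completeness of the eigenbasis. The family separates points \cite[Theorem 8.1]{SW}, and its gradients span every tangent space \cite[Section 4]{Wu}. We derive both from one observation on squared lengths, and then pass to a finite family by the compactness argument familiar from the embedding theorems of Whitney and Kodaira. For Theorem \ref{thm:unif} we borrow from \cite{LW} the idea that a Ricci bound controls the coefficients of the connection Laplacian in harmonic coordinates. No result of \cite{LW,Lin,SW,Wu} is assumed.

\subsection{Organization}
Section \ref{sec:back} fixes the notation. Section \ref{sec:emb} contains the whole proof of Theorem \ref{thm:emb}. Theorems \ref{thm:rough} and \ref{thm:unif} are proved together in Section \ref{sec:unif}. In Section \ref{sec:ex} we test the bounds of Theorem \ref{thm:unif} on flat tori.

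\section{Background Material and Notation}\label{sec:back}

Throughout, $M$ is a smooth closed manifold of dimension $n\geq1$. Table \ref{tab} lists the notation.

\begin{table}[ht]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Symbol}&\textbf{Meaning}\\
\midrule
$\langle\cdot,\cdot\rangle$, $|\cdot|$& pointwise inner product and norm\\
$\nabla$, $\Delta$& Levi-Civita connection, Laplace--Beltrami operator\\
$L=\nabla^*\nabla$& minus the connection Laplacian, $LX_i=\lambda_iX_i$\\
$\|X\|_2$, $\|X\|_\infty$& $L^2$ norm and supremum norm on $M$\\
$\|X\|_{C^1}$& $\sup_M(|X|+|\nabla X|)$\\
$P_N$& $L^2$ projection onto the span of $X_1,\ldots,X_N$\\
$E_\Lambda$& span of the $X_i$ with $\lambda_i\leq\Lambda$\\
$B$& open unit ball of $\RR^n$\\
\bottomrule
\end{tabular}
\medskip
\caption{Notation}\label{tab}
\end{table}

For a smooth metric we use two textbook facts \cite[Chapter III, \S\S2, 5]{LM}. First, $L$ is self-adjoint and nonnegative, and $L^2(TM)$ has an orthonormal basis of smooth eigenvector fields $X_i$ with $\lambda_i\to\infty$. Second, if $k$ is an integer with $2k>1+n/2$, the Sobolev inequality and the elliptic estimate give
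\begin{equation}\label{eq:sob}
\|X\|_{C^1}\leq C(M,g,k)\,\|(1+L)^kX\|_2
\end{equation}
for all smooth vector fields $X$. Recall also that an injective immersion of a closed manifold is an embedding.

\section{Manifold Embedding by Squared Lengths}\label{sec:emb}

The proof of Theorem \ref{thm:emb} has one algebraic and one analytic ingredient.

\begin{lem}\label{lem:square}
Let $Z$ lie in the span of $X_1,\ldots,X_N$. If $|Z|^2(x)\neq|Z|^2(y)$, then $V_t^{N^2}(x)\neq V_t^{N^2}(y)$. If $d|Z|^2(v)\neq0$ for a tangent vector $v$, then $dV_t^{N^2}(v)\neq0$.
\end{lem}

\begin{proof}
If $Z=\sum_{i\leq N}a_iX_i$, then $|Z|^2=\sum_{i,j\leq N}a_ia_j\langle X_i,X_j\rangle$. This is the composition of $V_t^{N^2}$ with a linear function on $\RR^{N^2}$.
\end{proof}

\begin{lem}\label{lem:conv}
If $g$ and $Y$ are smooth, then $|P_NY|^2\to|Y|^2$ in $C^1(M)$ as $N\to\infty$.
\end{lem}

\begin{proof}
Since $P_N$ commutes with $L$, the estimate (\ref{eq:sob}) gives
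\[
\|Y-P_NY\|_{C^1}\leq C\,\|(1-P_N)(1+L)^kY\|_2\to0 .
\]
The claim follows from the product rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Fix $t$ and the eigenbasis, and let $SM$ be the unit sphere bundle. The sets
\[
A_N=\{v\in SM:\ dV_t^{N^2}(v)\neq0\},\qquad
D_N=\{(x,y):\ V_t^{N^2}(x)\neq V_t^{N^2}(y)\}
\]
are open in $SM$ and in $M\times M$ respectively, and they increase with $N$.

\emph{Immersion.} Given $v\in SM$, choose a smooth vector field $Y$ with $d|Y|^2(v)\neq0$. For instance, multiply a local unit vector field by a cutoff function $f$ with $d(f^2)(v)\neq0$. By Lemma \ref{lem:conv}, $d|P_NY|^2(v)\neq0$ for large $N$, and then $v\in A_N$ by Lemma \ref{lem:square}. Thus the $A_N$ cover the compact space $SM$. Hence $A_{N_1}=SM$ for some $N_1$, and $V_t^{N^2}$ is an immersion for all $N\geq N_1$.

\emph{Injectivity.} Given $x\neq y$, choose a smooth vector field $Y$ with $Y(x)\neq0$ and $Y(y)=0$. By the same two lemmas, $(x,y)\in D_N$ for large $N$. Thus the $D_N$ cover the complement of the diagonal. Let $W$ be the union of the sets $U\times U$, where $U$ runs over the open sets on which $V_t^{N_1^2}$ is injective. An immersion is locally injective, so $W$ is an open neighborhood of the diagonal. Its complement is compact, and therefore lies in $D_{N_0}$ for some $N_0\geq N_1$. The points of $W$ off the diagonal lie in $D_{N_1}$. Hence $V_t^{N^2}$ is an injective immersion for all $N\geq N_0$.

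Finally, increase $N_0$ so that $\lambda_{N_0}<\lambda_{N_0+1}$. A change of $t$ or of the eigenbasis then composes $V_t^{N_0^2}$ with an invertible linear map, so this $N_0$ serves for all choices.
\end{proof}

\section{Universal Embedding and Rough Metrics}\label{sec:unif}

To obtain Theorems \ref{thm:rough} and \ref{thm:unif}, we keep Lemma \ref{lem:square}, choose the field $Y$ explicitly, and replace Lemma \ref{lem:conv} by an approximation with uniform constants. In this section $g\in C^{2,\alpha}$. Lowering $\alpha$ if necessary, we assume $\alpha<1$. We put $m=1+n/2$, and $C$ denotes constants that depend only on $n$.

We quote three standard results. The first is Schauder regularity for elliptic systems \cite[Chapter 6]{Morrey}. For such a metric $L$ still has an orthonormal eigenbasis with $\lambda_i\to\infty$, the $X_i$ are of class $C^{2,\alpha}$, and $(1+sL)^{-1}$ maps $C^{0,\alpha}$ fields to $C^{2,\alpha}$ fields for each $s>0$. The second concerns scalar equations.

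\begin{lem*}[Interior estimate]
Let $(A^{ab})$ be a symmetric matrix of $1$-Lipschitz functions on $B$, with eigenvalues in $[\frac12,2]$. For $u\in C^2(B)$ and $0<\rho\leq\frac12$,
\begin{equation}\label{eq:scalar}
|u(0)|+|\partial u(0)|\leq C\Big(\rho\,\sup_B|A^{ab}\partial_a\partial_bu|+\rho^{-m}\|u\|_{L^2(B)}\Big).
\end{equation}
\end{lem*}

This is \cite[Theorems 9.11 and 9.20]{GT} with the embedding $W^{2,2n}\subset C^1$, applied to $x\mapsto u(\rho x)$. The third result is Anderson's bound on the harmonic radius \cite[Main Lemma 2.2]{Anderson}; see also \cite[Theorem 6]{HH}. We state it in scale invariant form.

\begin{lem*}[Anderson]
There is $c_n>0$ with the following property. If $(M,g)$ is smooth and closed, $|\Ric|\leq r^{-2}$ and $\inj(M)\geq r$, then every point is the center of a harmonic chart onto the Euclidean ball of radius $c_nr$ in which $g_{ab}(0)=\delta_{ab}$ and $|\partial g_{ab}|\leq(c_nr)^{-1}$.
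\end{lem*}

We work under the following normalization. At the end of the section we obtain it by rescaling the metric.

\begin{Assumption}\label{ass}
Every point of $M$ is the center of a smooth chart onto $B$ in which
\begin{itemize}
\item[(a)] $g_{ab}(0)=\delta_{ab}$, and each $g_{ab}$ has Euclidean gradient of length at most $\frac1{4n}$;
\item[(b)] $|g^{ab}\partial_a\partial_bX^c+(LX)^c|\leq|X|+|\nabla X|$ for every $C^2$ field $X$ and every index $c$.
\end{itemize}
\end{Assumption}

By (a), the eigenvalues of $(g_{ab})$ lie in $[\frac34,\frac54]$, the Christoffel symbols are bounded by $C$, and (\ref{eq:scalar}) applies to $A^{ab}=g^{ab}$.

\begin{lem}\label{lem:est}
Under Assumption \ref{ass}, for $0<\epsilon\leq1$ and $\Lambda\geq1$,
\begin{align}
\|X\|_{C^1}&\leq\epsilon\|LX\|_\infty+C\epsilon^{-m}\|X\|_2&&\text{for }X\in C^2,\label{eq:interp}\\
\|X\|_{C^1}&\leq C\Lambda^m\|X\|_2&&\text{for }X\in E_\Lambda,\label{eq:bern}\\
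\dim E_\Lambda&\leq C\Lambda^{2m}\Vol(M).\label{eq:count}
\end{align}
\end{lem}

\begin{proof}
Apply (\ref{eq:scalar}) to the components $X^c$ in each chart, and use (b). Taking the supremum over the centers gives
\[
\|X\|_{C^1}\leq C_0\rho\,\big(\|LX\|_\infty+\|X\|_{C^1}\big)+C_0\rho^{-m}\|X\|_2
\]
with $C_0=C_0(n)\geq1$. The choice $\rho=\epsilon/(2C_0)$ yields (\ref{eq:interp}).

Let $S$ be the least constant with $\|X\|_{C^1}\leq S\|X\|_2$ on the finite dimensional space $E_\Lambda$. For $X\in E_\Lambda$ we have $LX\in E_\Lambda$, so $\|LX\|_\infty\leq S\Lambda\|X\|_2$. Then (\ref{eq:interp}) with $\epsilon=1/(2\Lambda)$ gives $S\leq S/2+C\Lambda^m$, which is (\ref{eq:bern}).

The bound (\ref{eq:count}) follows by the usual trace argument (cf.\ \cite{Li}). For a unit vector $v\in T_xM$, put $X=\sum_{\lambda_i\leq\Lambda}\langle X_i(x),v\rangle X_i$. Then $\|X\|_2^2=\langle X(x),v\rangle\leq S\|X\|_2$, so $\sum_{\lambda_i\leq\Lambda}\langle X_i(x),v\rangle^2\leq S^2$. Summing over an orthonormal basis of $T_xM$ and integrating in $x$, we get $\dim E_\Lambda\leq nS^2\Vol(M)$.
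\end{proof}

The next lemma follows a classical scheme of approximation theory: first smooth, then truncate.

\begin{lem}\label{lem:approx}
For each $\delta>0$ there is $\Lambda=\Lambda(n,\delta)\geq1$ with the following property. Under Assumption \ref{ass}, if $Y$ is a smooth field with $\|Y\|_2,\|LY\|_2,\|LY\|_\infty\leq1$, then $\|Y-Z\|_{C^1}\leq\delta$ for some $Z\in E_\Lambda$.
\end{lem}

\begin{proof}
For $s>0$, the operator $R=(1+sL)^{-1}$ does not increase the supremum norm of a $C^{0,\alpha}$ field $F$. Indeed, let $X=RF$. At a maximum point of $|X|^2$,
\[
\langle LX,X\rangle=|\nabla X|^2-\tfrac12\Delta|X|^2\geq0,
\]
so at that point $|X|^2\leq\langle X+sLX,X\rangle\leq\|F\|_\infty|X|$.

Put $k=n+2$ and $U=R^kY$. Since $LU=R^kLY$, we have $\|L(Y-U)\|_\infty\leq2$. Since $0\leq1-(1+s\lambda)^{-k}\leq ks\lambda$ for $\lambda\geq0$, we have $\|Y-U\|_2\leq ks$. By (\ref{eq:interp}),
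\[
\|Y-U\|_{C^1}\leq2\epsilon+C\epsilon^{-m}s .
\]
Choose $\epsilon$ and then $s$, depending only on $n$ and $\delta$, to make this at most $\delta/2$.

Let $U_j$ be the part of the eigenvector expansion of $U$ with $2^{j-1}<\lambda_i\leq2^j$. Then $\|U_j\|_2\leq(2^{j-1}s)^{-k}$. As $k\geq m+1$, the estimate (\ref{eq:bern}) gives $\|U_j\|_{C^1}\leq Cs^{-k}2^{-j}$ for $j\geq1$. If $Z$ is the projection of $U$ onto $E_{2^J}$, the series $U-Z=\sum_{j>J}U_j$ therefore converges in $C^1$, and $\|U-Z\|_{C^1}\leq Cs^{-k}2^{-J}$. This is at most $\delta/2$ for some $J=J(n,\delta)\geq0$.
\end{proof}

\begin{prop}\label{prop:main}
There is $\Lambda_n\geq1$, depending only on $n$, such that under Assumption \ref{ass} the map $V_t^{N^2}$ is an injective immersion whenever $N\geq\dim E_{\Lambda_n}$.
\end{prop}

\begin{proof}
Fix once and for all a smooth function $\chi:B\to[0,1]$ with compact support and $\chi=1$ for $|x|\leq\frac12$. Given $z\in M$ and a unit vector $e\in\RR^n$, define in the chart centered at $z$
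\[
Y=\chi(x)\,(1-e\cdot x)\,\partial_1,
\]
and extend $Y$ by zero. By (a) and (b), the norms $\|Y\|_{C^1}$, $\|Y\|_2$, $\|LY\|_2$ and $\|LY\|_\infty$ are at most $C$. Applying Lemma \ref{lem:approx} to $Y/C$, with $\delta$ small in terms of $n$, we obtain $\Lambda_n$ and $Z\in E_{\Lambda_n}$ such that
\[
h=|Z|^2-|Y|^2=\langle Z-Y,Z+Y\rangle\quad\text{satisfies}\quad|h|+|dh|\leq\tfrac14 .
\]
Consider the ray $\tau\mapsto\tau e$, whose speed is less than $2$. For $0\leq\tau\leq\frac12$,
\begin{equation}\label{eq:near}
\frac{d}{d\tau}|Z|^2=-2(1-\tau)g_{11}+(1-\tau)^2\frac{dg_{11}}{d\tau}+\frac{dh}{d\tau}<-\frac34+\frac14+\frac12=0 .
\end{equation}
On the rest of the ray, and outside the chart, we have $|Y|^2\leq\frac5{16}$, and so
\begin{equation}\label{eq:far}
|Z|^2\leq\frac9{16}<\frac34\leq|Z|^2(z).
\end{equation}

By (\ref{eq:near}) at $\tau=0$ and Lemma \ref{lem:square}, the differential of $V_t^{N^2}$ at $z$ does not vanish on $e$. As $z$ and $e$ are arbitrary, the map is an immersion. Given $y\neq z$, choose $e$ so that the ray passes through $y$ if $y$ is in the chart, and arbitrarily otherwise. Then $|Z|^2(y)<|Z|^2(z)$ by (\ref{eq:near}) or (\ref{eq:far}), and Lemma \ref{lem:square} gives $V_t^{N^2}(y)\neq V_t^{N^2}(z)$.
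\end{proof}

It remains to arrange Assumption \ref{ass}. Replacing $g$ by $\rho^{-2}g$, for a constant $\rho>0$, multiplies the eigenvalues by $\rho^2$, the volume by $\rho^{-n}$, and each coordinate of the tVDM by a positive constant. It does not affect whether the tVDM is an embedding. If we also divide the coordinates of a chart by $\rho$, the new metric coefficients are $g_{ab}(\rho x)$.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Using a finite atlas and affine changes of coordinates, we find $r_0,K>0$ such that every point is the center of a smooth chart onto the ball of radius $r_0$, with $g_{ab}(0)=\delta_{ab}$ and $|\partial g_{ab}|,|\partial^2g_{ab}|\leq K$. After rescaling by $\rho\leq r_0$, these derivatives are bounded on $B$ by $K\rho$ and $K\rho^2$. The expression $g^{ab}\partial_a\partial_bX^c+(LX)^c$ is linear in $X$ and $\partial X$, with coefficients of the form $g^{-1}\Gamma$, $g^{-1}\Gamma\Gamma$ and $g^{-1}\partial\Gamma$, where $\Gamma$ stands for the Christoffel symbols. These coefficients tend to zero uniformly as $\rho\to0$. Hence Assumption \ref{ass} holds for small $\rho$, and Proposition \ref{prop:main} applies.
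\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Take Anderson's charts and rescale by $\rho=\theta r$, where $0<\theta\leq c_n$. The charts remain harmonic, and now $|\partial g_{ab}|\leq\theta/c_n$ on $B$ and $|\Ric|\leq\theta^2$. In a harmonic chart $\Delta=g^{ab}\partial_a\partial_b$ on functions, and the Bochner formula gives $L\nabla x^c=-\Ric(\nabla x^c)$. Applying $\Delta$ to $X^c=\langle X,\nabla x^c\rangle$, we get
\[
g^{ab}\partial_a\partial_bX^c+(LX)^c=2\langle\nabla X,\Hess x^c\rangle+\Ric(X,\nabla x^c).
\]
Since $(\Hess x^c)_{ab}=-\Gamma^c_{ab}$, Assumption \ref{ass} holds for some $\theta=\theta(n)$. In terms of the original metric, Proposition \ref{prop:main} says that the tVDM is an embedding once it uses all $X_i$ with $\lambda_i\leq\Lambda_n(\theta r)^{-2}$. By (\ref{eq:count}), there are at most $C\Lambda_n^{2m}(\theta r)^{-n}V$ of them.
\end{proof}

\section{Examples}\label{sec:ex}

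We adapt the stretched tori that Bates \cite{Bates} used for eigenfunctions. Let $n\geq2$, $\ell=2i_0$, $V\geq\ell^n$ and $k=\lfloor V/\ell^n\rfloor$. The flat torus
\[
M=(\RR/\ell\ZZ)^{n-1}\times(\RR/k\ell\ZZ)
\]
belongs to $\mathcal M_{n,\kappa,i_0,V}$ for every $\kappa\geq0$. Here $L$ acts on each component as $-\Delta$, so each $p\in\ZZ^n$ contributes $n$ copies of the eigenvalue
\[
\frac{\pi^2}{i_0^2}\Big(p_1^2+\cdots+p_{n-1}^2+\frac{p_n^2}{k^2}\Big).
\]
Exactly $n(2k-1)$ eigenvalues lie below $\pi^2i_0^{-2}$, and their eigenvector fields depend only on the last coordinate. Thus $V_t^{N^2}$ can be an embedding only if
\[
\lambda_N\geq\pi^2i_0^{-2}\qquad\text{and}\qquad N>n(2k-1)\geq2k>2^{-n}\,V i_0^{-n}.
\]
When $\kappa\leq i_0^{-2}$ we have $r=i_0$, so in this range both bounds of Theorem \ref{thm:unif} are optimal up to the value of $C_n$. Our proof does not give a numerical value for $C_n$, since it relies on Anderson's constant.

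\begin{thebibliography}{99}

\bibitem{Abdallah} H.~Abdallah, \emph{Embedding Riemannian manifolds via their eigenfunctions and their heat kernel}, Bull. Korean Math. Soc. \textbf{49} (2012).

\bibitem{Anderson} M.~T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. \textbf{102} (1990).

\bibitem{Bates} J.~Bates, \emph{The embedding dimension of Laplacian eigenfunction maps}, Appl. Comput. Harmon. Anal. \textbf{37} (2014); arXiv:1605.01643.

\bibitem{BN} M.~Belkin and P.~Niyogi, \emph{Laplacian eigenmaps for dimensionality reduction and data representation}, Neural Comput. \textbf{15} (2003).

\bibitem{Berard} P.~B\'erard, \emph{Volume des ensembles nodaux des fonctions propres du laplacien}, S\'eminaire de th\'eorie spectrale et g\'eom\'etrie, Grenoble, 1984--1985.

\bibitem{BBG} P.~B\'erard, G.~Besson and S.~Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. \textbf{4} (1994).

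\bibitem{CL} R.~R. Coifman and S.~Lafon, \emph{Diffusion maps}, Appl. Comput. Harmon. Anal. \textbf{21} (2006).

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HH} E.~Hebey and M.~Herzlich, \emph{Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds}, Rend. Mat. Appl. (7) \textbf{17} (1997).

\bibitem{JMS} P.~W. Jones, M.~Maggioni and R.~Schul, \emph{Universal local parametrizations via heat kernels and eigenfunctions of the Laplacian}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010); arXiv:0709.1975.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{Li} P.~Li, \emph{On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980).

\bibitem{Lin} C.-Y. Lin, \emph{Manifold embeddings by heat kernels of connection Laplacian}, La Matematica \textbf{2} (2023); arXiv:2112.08464.

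\bibitem{LW} C.-Y. Lin and H.-T. Wu, \emph{Embeddings of Riemannian manifolds with finite eigenvector fields of connection Laplacian}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1604.05707.

\bibitem{Morrey} C.~B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{Nash} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956).

\bibitem{Portegies} J.~W. Portegies, \emph{Embeddings of Riemannian manifolds with heat kernels and eigenfunctions}, Comm. Pure Appl. Math. \textbf{69} (2016); arXiv:1311.7568.

\bibitem{SW} A.~Singer and H.-T. Wu, \emph{Vector diffusion maps and the connection Laplacian}, Comm. Pure Appl. Math. \textbf{65} (2012); arXiv:1102.0075.

\bibitem{Whitney} H.~Whitney, \emph{Differentiable manifolds}, Ann. of Math. (2) \textbf{37} (1936).

\bibitem{Wu} H.-T. Wu, \emph{Embedding Riemannian manifolds by the heat kernel of the connection Laplacian}, Adv. Math. \textbf{304} (2017); arXiv:1305.4232.

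\end{thebibliography}

\end{document}
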